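\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\P}{\operatorname{\mathbf{P}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Normal}{\mathcal{N}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\blk}{\operatorname{block}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{The quadratic barrier in sparse phase retrieval and PCA\\ from the exponential time hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

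\begin{abstract}
We derive the quadratic barrier in sparse phase retrieval from a worst-case complexity assumption, with no noise in the measurements. We consider measurement vectors that are close to Gaussian on every set of $k$ coordinates. For $k\ge 2s$, an $s$-sparse signal in $\R^p$ is determined by $O(s\log(ep/s))$ measurements. For $k\ge Cs^2$, it can be recovered in polynomial time. For $k=s^{2-\eps}$, we prove under the randomized exponential time hypothesis that no polynomial-time algorithm finds even a correlated vector, from any polynomial number of measurements. The same lower bound holds for sparse principal component analysis (PCA). The construction also shows that it is hard to distinguish matrices with the $\ell_2/\ell_1$ restricted isometry property of order $s^{2-\eps}$ from matrices with $s$ dependent columns; here too the exponent $2$ is optimal. The main tool is a polynomial encoding of satisfiability with nearly perfect small-set expansion.
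\end{abstract}

\section{Introduction}

\subsection{Sparse recovery and the quadratic barrier}

Suppose $\beta^*\in\R^p$ has $s$ nonzero entries and we observe $y_i=\ip{x_i}{\beta^*}$, $i=1,\dots,n$, for Gaussian vectors $x_i$. A linear program recovers $\beta^*$ once\footnote{The symbols $\lesssim$ and $\gtrsim$ hide absolute constants.} $n\gtrsim s\log(ep/s)$ \cite{Ver}. The proof uses little about the Gaussian distribution. It is enough that $x_i$ behave roughly like a Gaussian vector on any $Cs$ coordinates at a time. Thus the kind of local property that makes the signal identifiable also makes it easy to find.

In \emph{sparse phase retrieval} we observe $y_i=\ip{x_i}{\beta^*}^2$. In \emph{sparse PCA} we observe vectors whose covariance has the sparse leading eigenvector $\beta^*$. McRae, Romberg and Davenport \cite{MRD} showed that convex programs built on an atomic matrix norm solve both problems with $O(s\log(ep/s))$ samples. They suspected that these programs are intractable, and they asked whether a practical phase retrieval algorithm can reach this sample size. The guarantees for efficient, noise-tolerant algorithms require about $s^2$ samples.

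The published evidence that $s^2$ is a real barrier either concerns restricted classes of algorithms or assumes that another average-case problem is hard. We show that the barrier is already forced by the worst-case hardness of 3-SAT, for all algorithms that rely only on the approximate Gaussianity of small sets of coordinates. Our contributions are as follows.
\begin{itemize}
\item We determine how many coordinates must look jointly Gaussian for noiseless sparse phase retrieval to be tractable. Under the randomized exponential time hypothesis (ETH), the answer is $s^{2-o(1)}$, although $2s$ suffice for identifiability (Theorems~\ref{thm:lower} and~\ref{thm:upper}).
\item We prove the same lower bound for sparse PCA at every constant signal strength (Theorem~\ref{thm:pca}).
\item We show under the same hypothesis that the square-root loss in certifying the $\ell_2/\ell_1$ restricted isometry property cannot be avoided (Theorem~\ref{thm:rip}).
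\end{itemize}
To our knowledge, these are the first derivations of an $s$-versus-$s^2$ gap for these problems from a worst-case assumption. They do not establish hardness for exactly Gaussian measurement vectors. Remark~\ref{rem:scope} describes what is and is not excluded.

\subsection{Sparse phase retrieval}

Li and Voroninski \cite{LV} proved that a lifted program with trace and $\ell_1$ penalties succeeds with $O(s^2\log p)$ measurements and that it cannot do much better. Oymak et al.\ \cite{OJFEH} extended the negative result to general combinations of such penalties. Nonconvex methods have the same requirement \cite{CLM}, which comes from their initialization \cite{Sol}.

Lower bounds are known for statistical query algorithms \cite{FLWY} and, in the noiseless case, for low-degree polynomials \cite{AV}. Low-degree bounds do not imply computational hardness in general \cite{Mao}. Brennan and Bresler \cite{BB} and Lou, Bresler and Pananjady \cite{LBP} gave reductions from variants of the planted clique conjecture. These apply to exactly Gaussian designs, at low signal-to-noise ratio. Our result uses a larger class of designs, but it has no noise and no average-case assumption.

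For sparse \emph{linear} regression, worst-case lower bounds are known for ill-conditioned designs \cite{ZWJ,GVV}. Our designs are well conditioned for linear regression. The difficulty comes from the missing signs.

\subsection{Sparse PCA and restricted isometries}

Berthet and Rigollet \cite{BR} derived the quadratic barrier for sparse PCA from planted clique. Sparse PCA under adversarial perturbations was studied in \cite{DKNS}. Our notion of closeness to a Gaussian is a sparse version of the directional perturbation model in \cite{PP}.

Exact computation of restricted isometry constants is NP-hard \cite{BDMS,TP}, and so is approximation within some constant gap \cite{Weed}. Large gaps have been obtained from small-set expansion \cite{NW} and from planted clique and related assumptions \cite{KZ,WBP}. Those papers concern the $\ell_2/\ell_2$ property, while we treat the $\ell_2/\ell_1$ version. Known efficient certificates of sparse recovery lose a square root in the sparsity \cite{JN}.

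\section{Key tool: A polynomial code with nearly perfect expansion}
\label{sec:code}

If $s$ unit vectors sum to zero, their average inner product is about $-1/s$. Inner products of this size can remain inconspicuous on sets of up to $s^2$ vectors. We want to build such a family in which the zero-sum set encodes a satisfying assignment. The vectors will be indexed by pieces of a polynomial.

Fix $\eps\in(0,1)$ and integers $h\ge2$ and $B$, and put
\[
J=\lceil 250/\eps\rceil,\qquad w=2^Jh,\qquad r=w+2 .
\]
Let $\psi$ be a 3-CNF formula with $N$ variables, each in at most $B$ clauses, and with at most one satisfying assignment. Asymptotic notation refers to $N\to\infty$ with $\eps,h,B$ fixed. Let $d_0=\lceil C_BN^{1/r}\rceil$ for a large constant $C_B$, and let $d=4d_0$. Choose a multiple $s$ of $h$ in $[N^{100/\eps},2N^{100/\eps}]$, and set $k=\lfloor s^{2-\eps}\rfloor$. Let $\F$ be a prime field of size $Q\in[s^{2w+2},2s^{2w+2}]$. Draw $\alpha_1,\dots,\alpha_s$ independently and uniformly from $\F$.

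For $i\in[s]$ and $\tau\subset[s]$, define
\[
H_i=\{z\in\F^r:\text{some coordinate of $z$ equals }\alpha_i\},\qquad H_\tau=\bigcap_{i\in\tau}H_i .
\]
A \emph{label} for \emph{block} $i$ is a function $f\colon H_i\to\F^3$ whose restriction to each of the $r$ hyperplanes in $H_i$ is a polynomial map of degree less than $d$ in each variable. Appendix~\ref{app:code} specifies which labels are \emph{valid} for $\psi$. A \emph{column} is a pair $c=(i,f)$ with $f$ valid. The number of columns satisfies
\begin{equation}\label{eq:size}
p\le sQ^{3rd^{r-1}}=2^{O(N^{1-1/r}\log N)},
\end{equation}
and they can be listed within the same time bound.

Columns $(i,f)$ and $(j,f')$ \emph{agree on} a set $\tau\supset\{i,j\}$ if $f=f'$ on $H_\tau$. Agreement on $\tau$ implies agreement on every larger set. The columns are \emph{consistent} if they agree on $\{i,j\}$. When $i=j$, this means that they are equal.

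If $\psi$ is satisfiable, its solution determines a polynomial map $W^*\colon\F^r\to\F^3$. The $s$ restrictions $(i,W^*|_{H_i})$ are called the \emph{planted} columns. The central fact, Lemma~\ref{lem:expand}, is that the other columns almost never agree: among any $s^2$ of them, one agrees with the rest on only an $s^{-1+\eps/4}$ fraction of the $h$-element sets containing its block.

Several ingredients are classical. Giving each party a slice of a multivariate polynomial comes from key distribution \cite{Blom,BDHKVY}. The validity check is the usual arithmetization of constraints \cite{BFLS}. The near-transitivity of consistency is the idea behind the plane test of Raz and Safra \cite{RS}. Trading instance size for a gap under ETH is familiar from, for example, \cite{Man}. The expansion proof uses entropy increments of a random walk, as in \cite{KV}, for a purpose similar to Janzer's work on rainbow cycles \cite{Jan}. Passing from expansion to an $\ell_1$ estimate follows the spirit of \cite{BGIKS}.

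\section{Theoretical guarantees}

Algorithms below are randomized. They may read real inputs to any polynomial number of bits.

\subsection{Sparse phase retrieval}

Let $\beta^*\in\R^p$ be an $s$-sparse unit vector, let $x$ be a random vector, and put $t=\ip{x}{\beta^*}$. We observe i.i.d.\ copies of $(x,y)$, where $y=t^2$ exactly.

\begin{assumption}[$(k,\delta)$-Gaussian measurements]\label{as:design}
We have $t\sim\Normal(0,1)$ and $\E[(x^{(j)})^2\mid t]\le2+t^2$ for all $j$. For every set $U\supset\supp\beta^*$ of at most $k$ coordinates, $x$ can be coupled with $g\sim\Normal(0,I_U)$ so that $\ip{g}{\beta^*}=t$ and
\[
\E\big[\,|\ip{x-g}{u}|\;\big|\;t\,\big]\le\delta(1+|t|)\norm{u}_2\qquad\text{for all }u\in\R^U .
\]
\end{assumption}

A standard Gaussian vector satisfies this for every $k$, with $\delta=0$.

\begin{assumption}[Randomized ETH \cite{IP}]\label{as:eth}
For some $c>0$, no randomized algorithm decides 3-SAT on $N$ variables in time $2^{cN}$ with error probability at most $1/3$.
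\end{assumption}

\begin{theorem}\label{thm:lower}
Suppose Assumption~\ref{as:eth} holds, and fix $\eps,\delta\in(0,1)$. No algorithm with running time and sample size polynomial in $p$ has the following property: whenever Assumption~\ref{as:design} holds with $k=\lfloor s^{2-\eps}\rfloor$, it returns a unit vector $\hat\beta$ satisfying $|\ip{\hat\beta}{\beta^*}|\ge1/10$ with probability at least $1/2$.
\end{theorem}

The next theorem shows that the obstruction is computational and that the exponent is optimal.

\begin{theorem}\label{thm:upper}
There are absolute constants $\delta_0,C>0$ such that the following statements hold with probability at least $0.9$ under Assumption~\ref{as:design} with $\delta\le\delta_0$.
\begin{enumerate}
\item[(a)] If $k\ge2s$ and $n\ge Cs\log(ep/s)$, then $\pm\beta^*$ are the only $s$-sparse vectors that fit the measurements.
\item[(b)] If $k\ge Cs^2$ and $n\ge Cs^{5/2}p$, then $\pm\beta^*$ is recovered exactly by solving at most $p+1$ linear programs.
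\end{enumerate}
\end{theorem}

\begin{remark}
The hard instances have $\log p\le s^{\eps/100}$, so the gap is not a logarithmic effect. Their nonzero signal entries all equal $1/\sqrt s$. The lower bound holds even if the algorithm is given a sampler for $x$. It also holds when $y$ is any efficiently sampled noisy function of $|t|$, since such data can be generated from ours.
\end{remark}

\begin{remark}\label{rem:samples}
The parameter $k$ plays the role of the sample size. An $n$-row Gaussian matrix has the restricted isometry property of Section~\ref{sec:rip} up to order about $n/\log p$. For the hard designs, $n=O_\delta(k\log p)$ samples also give a matrix with this property at order $k$, and $\pm\beta^*$ is the unique sparse solution (Section~\ref{sec:otherproofs}). Hence, under Assumption~\ref{as:eth}, this property and uniqueness together cannot justify a polynomial-time algorithm that uses $s^{2-\eps}\log p$ measurements.
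\end{remark}

\begin{remark}\label{rem:scope}
Assumption~\ref{as:design} measures closeness in $L^1$. The hard designs have rare large entries, and their variance in some sparse directions is large. Theorem~\ref{thm:lower} therefore does not exclude an algorithm whose analysis uses exact independence or upper bounds on second moments in all sparse directions. Also, $s$ is a large power of $\log p$ in our construction. We prove nothing for $s$ a fixed power of $p$.
\end{remark}

\subsection{Sparse PCA}

\begin{theorem}\label{thm:pca}
Suppose Assumption~\ref{as:eth} holds, and fix $\eps,\delta\in(0,1)$ and $\theta>0$. Consider i.i.d.\ copies of a vector $x$ with the following property, for some $s$-sparse unit vector $\beta^*$. For every $U\supset\supp\beta^*$ with $|U|\le s^{2-\eps}$, there is a coupling with $g\sim\Normal(0,I_U+\theta\,\beta^*\otimes\beta^*)$ such that
\[
\E|\ip{x-g}{u}|\le\delta\norm{u}_2\qquad\text{for all }u\in\R^U .
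\]
No algorithm with running time polynomial in $p$ returns, for every such distribution, a unit vector $\hat\beta$ satisfying $|\ip{\hat\beta}{\beta^*}|\ge1/10$ with probability at least $1/2$.
\end{theorem}

\subsection{Certifying a restricted isometry}\label{sec:rip}

We say that $X\in\R^{n\times p}$ has the $\ell_2/\ell_1$ restricted isometry property $\mathrm{RIP}(k,\delta)$ if
\[
(1-\delta)\norm{u}_2\le\sqrt{\frac\pi2}\,\frac{\norm{Xu}_1}{n}\le(1+\delta)\norm{u}_2\qquad\text{for all $k$-sparse }u .
\]

\begin{theorem}\label{thm:rip}
Suppose Assumption~\ref{as:eth} holds, and fix $\eps\in(0,1)$ and $\delta\in(0,1/2]$. For $k=\lfloor s^{2-\eps}\rfloor$, no polynomial-time algorithm distinguishes the following cases, even for matrices with $O_\delta(k\log p)$ rows:
\begin{enumerate}
\item[(i)] $X$ has $\mathrm{RIP}(k,\delta)$;
\item[(ii)] some $s$ columns of $X$ are linearly dependent.
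\end{enumerate}
For $k\ge10s^2$, linear programming distinguishes the two cases.
\end{theorem}

By Cauchy--Schwarz, case (i) gives $\norm{Xu}_2^2/n\ge(2/\pi)(1-\delta)^2\norm u_2^2$ for $k$-sparse $u$. The same hardness therefore applies to certifying lower bounds on sparse eigenvalues. We do not obtain the corresponding upper bound on $\norm{Xu}_2$.

\section{Proof highlights}

\subsection{Sparse phase retrieval proof}

We use the notation of Section~\ref{sec:code} and three facts about the code.

\begin{lemma}[Encoding]\label{lem:enc}
Suppose the $\alpha_i$ are distinct. If $\psi$ is satisfiable, there is a polynomial map $W^*$ of degree less than $d$ in each variable whose restrictions to all the $H_i$ are valid. The satisfying assignment can be read from $W^*$.

Conversely, suppose $d$ columns in distinct blocks are pairwise consistent. Then $\psi$ is satisfiable and these columns are planted.
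\end{lemma}

\begin{lemma}[Agreement of inconsistent columns]\label{lem:hit}
With probability $1-o(1)$, the $\alpha_i$ are distinct and the following hold for all inconsistent columns $c=(i,f)$ and $c'=(j,f')$.
\begin{enumerate}
\item[(a)] There is a set $E(c,c')\subset[s]$ of size at most $2wd^w$ with the following property. If $K\subset[s]\setminus\{i,j\}$, $|K|\le w$, and $c,c'$ agree on $\{i,j\}\cup K$, then $K$ intersects $E(c,c')$.
\item[(b)] If $i\neq j$, then $c,c'$ agree on $\{i,j,l\}$ for fewer than $d$ indices $l\notin\{i,j\}$.
\end{enumerate}
\end{lemma}

From now on we fix $\alpha_i$ with these properties. Note that $2wd^w=O(N)=O(s^{\eps/100})$. Put
\[
\varphi=s^{-1+\eps/4},
\]
and call an $h$-element subset of $[s]$ a \emph{cell}.

\begin{lemma}[Expansion]\label{lem:expand}
Let $N$ be large, and let $U$ be a nonempty set of at most $s^2$ columns, none of them planted. Then some $c\in U$ agrees with another member of $U$ on at most a $\varphi$ fraction of the cells containing $\blk(c)$.
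\end{lemma}

Lemmas~\ref{lem:enc} and~\ref{lem:hit} are proved in Appendix~\ref{app:code}, and Lemma~\ref{lem:expand} in Appendix~\ref{app:expand}.

We now define the measurement vector, which has one coordinate for each column. Let $t_0$ be a symmetric real random variable. Independently, draw a uniformly random ordered partition of $[s]$ into cells $\tau_1,\dots,\tau_{s/h}$. For each cell $\tau$ of the partition, agreement on $\tau$ divides the columns with blocks in $\tau$ into \emph{classes}. For each class $\kappa$, draw an independent vector $\gamma_\kappa\sim\Normal(0,I_\tau)$ and an independent uniform sign $\xi_\kappa$. Write $\bar\gamma_\kappa$ for the average of the $h$ entries of $\gamma_\kappa$. For a column $c$ in block $i\in\tau$ and class $\kappa$, set
\begin{equation}\label{eq:design}
x^{(c)}=\gamma_\kappa(i)-\bar\gamma_\kappa+\one\{\tau=\tau_1\}\,\frac{\sqrt s}{h}\,\xi_\kappa t_0 .
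\end{equation}

Suppose $\psi$ is satisfiable. Let $S$ be the set of planted columns and $\beta^*=\one_S/\sqrt s$. Within each cell the planted columns belong to one class, so their Gaussian terms cancel. If $\kappa^*$ is the planted class of $\tau_1$, then
\begin{equation}\label{eq:exact}
t=\ip{x}{\beta^*}=\xi_{\kappa^*}t_0,\qquad y=t_0^2 .
\end{equation}
Thus we can generate exact measurements of $\beta^*$ without knowing it. If $\psi$ is unsatisfiable, we set $S=\emptyset$, $\beta^*=0$ and $t=t_0$.

\begin{lemma}[Gaussian coupling]\label{lem:couple}
Let $N$ be large, and let $U$ consist of $S$ and at most $k$ other columns. There is a vector $g'\sim\Normal(0,I_U-\beta^*\otimes\beta^*)$, independent of $t$, such that for all $u\in\R^U$,
\[
\E\big[\,|\ip{x-g'-t\beta^*}{u}|\;\big|\;t\,\big]\lesssim\big(h^{-1/2}+s^{-\eps/4}\big)(1+|t|)\norm u_2 .
\]
\end{lemma}

This lemma is proved in Appendix~\ref{app:couple}.

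\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use two standard results. First, if 3-CNF formulas with at most one satisfying assignment can be decided in randomized time $2^{cN}$ for every $c>0$, then Assumption~\ref{as:eth} fails \cite{CIKP}. Second, for every $c>0$ a 3-CNF formula can be written, in time $2^{cN}\mathrm{poly}(N)$, as a disjunction of at most $2^{cN}$ 3-CNF formulas on the same variables, in which each variable occurs at most $B(c)$ times \cite{IPZ}. It therefore suffices, for each fixed $B$, to decide formulas $\psi$ as in Section~\ref{sec:code} in randomized time $2^{o(N)}$.

Take $h$ to be an integer at least $C/\delta^2$ for a large constant $C$, and take $t_0\sim\Normal(0,1)$. Suppose $\psi$ is satisfiable. Then $t\sim\Normal(0,1)$, and \eqref{eq:design} gives $\E[(x^{(c)})^2\mid t]\le1+t^2/h$. Lemma~\ref{lem:couple}, with $g=g'+t\beta^*$, shows that Assumption~\ref{as:design} holds for large $N$.

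Generate samples by \eqref{eq:design} and \eqref{eq:exact}, and run the supposed algorithm for its allotted time. The Gaussian variables need only be drawn to polynomially many bits to simulate the digits it reads, with negligible statistical error. By \eqref{eq:size}, all of this takes time $2^{o(N)}$.

Suppose the output satisfies $|\ip{\hat\beta}{\beta^*}|\ge1/10$. Let $L$ be the set of columns with $|\hat\beta^{(c)}|\ge1/(20\sqrt s)$, so that $|L|\le400s$. Coordinates outside $L$ contribute at most $1/20$ to the inner product. By Cauchy--Schwarz, $|L\cap S|\ge s/400\ge d$.

Any $d$ planted columns determine $W^*$ by interpolation in the first variable. We try all $d$-element subsets of $L$ with distinct blocks, interpolate, and test the resulting assignment. This takes time $2^{O(d\log s)}=2^{o(N)}$. We accept only if an assignment satisfies $\psi$. Unsatisfiable formulas are never accepted, and satisfiable ones are accepted with probability at least $1/2-o(1)$. Repetition completes the proof.
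\end{proof}

\subsection{Sparse PCA and certification proofs}\label{sec:otherproofs}

\begin{proof}[Proof of Theorem~\ref{thm:pca}]
Take $t_0\sim\Normal(0,1+\theta)$ and $h\ge C(1+\theta)/\delta^2$. In the satisfiable case, $g=g'+t\beta^*$ has the required spiked Gaussian law. Lemma~\ref{lem:couple} gives the required bound after averaging over $t$. The rest of the preceding proof is unchanged.
\end{proof}

We next need a standard empirical process bound. Let $(x_i,a_i)$ be i.i.d.\ with $a_i\in\{0,1\}$, and let $\sigma_i$ be independent uniform signs. Symmetrization and contraction \cite[Chapter 4]{LT}, together with $\norm u_1\le\sqrt k\norm u_2$, give
\begin{equation}\label{eq:emp}
\E\sup_{\substack{\norm u_0\le k\\ \norm u_2\le1}}\Big|\frac1n\sum_{i=1}^na_i|\ip{x_i}{u}|-\E a_1|\ip{x_1}{u}|\Big|
\lesssim\sqrt k\;\E\Big\lVert\frac1n\sum_{i=1}^n\sigma_ix_i\Big\rVert_\infty .
\end{equation}

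\begin{proof}[Proof of Theorem~\ref{thm:rip}]
Take $t_0=0$ and $h\ge C/\delta^2$, and let the rows of $X$ be independent copies of \eqref{eq:design}. If $\psi$ is satisfiable, the $s$ planted columns of $X$ sum to zero.

Suppose it is unsatisfiable. Lemma~\ref{lem:couple} shows that $\sqrt{\pi/2}\,\E|\ip xu|$ is within $(\delta/2)\norm u_2$ of $\norm u_2$ for all $k$-sparse $u$. Each coordinate of $x$ is centered Gaussian with variance at most one, so the right side of \eqref{eq:emp} is $O(\sqrt{k\log p/n})$. Hence $X$ has $\mathrm{RIP}(k,\delta)$ with probability at least $0.9$ when $n\ge C\delta^{-2}k\log p$. Rounding the entries of the $\gamma_\kappa$ finely before forming \eqref{eq:design} preserves both conclusions. A distinguishing algorithm would therefore decide $\psi$ in time $2^{o(N)}$.

Now let $k\ge10s^2$. In case (ii), some index $j$ admits a solution of
\[
v^{(j)}=1,\qquad\norm v_1\le s,\qquad Xv=0 .
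\]
Split any such $v$ into pieces $v_0,v_1,\dots$ of $k$ entries each, in decreasing order of magnitude. We have the usual bound
\begin{equation}\label{eq:tail}
\sum_{a\ge1}\norm{v_a}_2\le\norm v_1/\sqrt k .
\end{equation}
In case (i), this would give $1-\delta\le(1-\delta)\norm{v_0}_2\le(1+\delta)s/\sqrt k$, which is false. So it suffices to test these $p$ linear programs for feasibility.
\end{proof}

To verify Remark~\ref{rem:samples}, take $t_0\sim\Normal(0,1)$ and $\psi$ satisfiable. Let $N_j$ count the samples whose first cell contains block $j$. Given the partitions, each coordinate of $\sum_i\sigma_ix_i$ in block $j$ is centered Gaussian with variance at most $n+sN_j/h^2$. Since $\E\max_jN_j\lesssim nh/s+\log s$, the right side of \eqref{eq:emp} is again $O(\sqrt{k\log p/n})$ for $n\ge k\log p$. Lemma~\ref{lem:couple} then gives the restricted isometry, and Theorem~\ref{thm:upper}(a) gives uniqueness.

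\section{Identifiability and an algorithm above the barrier}

This section proves Theorem~\ref{thm:upper}. Throughout, $\delta_0$ is a sufficiently small absolute constant.

\subsection{Identifiability}

Suppose an $s$-sparse $v\neq\pm\beta^*$ fits all the measurements. Then one of the nonzero vectors $v\pm\beta^*$ is orthogonal to at least half of the $x_i$. This vector is supported on a set $U\supset\supp\beta^*$ of size at most $2s$.

For a unit vector $u\in\R^U$, Assumption~\ref{as:design} and Markov's inequality give
\[
\P(\ip xu=0)\le\P\big(|\ip gu|\le\sqrt{\delta_0}\big)+2\sqrt{\delta_0}\le1/4 .
\]
Hyperplanes with $2s$-sparse normals have VC dimension $O(s\log(ep/s))$. By the VC inequality \cite[Section 8.3]{Ver}, with probability at least $0.9$ none of the hyperplanes $u^\perp$ above contains half of the samples. This proves part (a).

\subsection{Recovery by linear programming}

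Put $k'=\lceil s^2/\delta_0^2\rceil$, and assume $k\ge k'+s$. Write $u_\perp$ for the component of $u$ orthogonal to $\beta^*$. We use half of the samples in each of two steps. In both, the coordinates have second moments at most $3$, so the right side of \eqref{eq:emp} is $O(\sqrt{k'p/m})$ for $m$ samples and sparsity $k'$.

\paragraph{Step 1: an approximate solution.}
This step is a variant of the method of \cite{SWW} for finding a sparse vector in a subspace. Keep the $m$ samples with $\sqrt{y_i}\le\delta_0/\sqrt s$. With high probability, $m\gtrsim\delta_0n/\sqrt s$. Define
\[
\norm v_X=\sqrt{\frac\pi2}\,\frac1m\sum_{i\text{ kept}}|\ip{x_i}{v}| .
\]
Given $t$, the variable $\ip gu$ is distributed as $t\ip{u}{\beta^*}+\Normal(0,\norm{u_\perp}_2^2)$. Assumption~\ref{as:design} and \eqref{eq:emp} therefore give, with probability at least $0.97$,
\[
\big|\norm u_X-\norm{u_\perp}_2\big|\le6\delta_0\norm u_2\qquad\text{for all $k'$-sparse }u .
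\]
Find an index $j$ and a vector $v$ satisfying
\[
v^{(j)}=1,\qquad\norm v_1\le s,\qquad\norm v_X\le2\delta_0 .
\]
One solution is $\beta^*$ divided by its entry of largest magnitude.

For any solution, let $v_0$ retain the $k'$ largest entries. By \eqref{eq:tail}, $\norm{v-v_0}_X\le2\delta_0$. Since $\norm{v_0}_2\ge1$, we obtain
\[
\norm{(v_0)_\perp}_2\le4\delta_0+6\delta_0\norm{v_0}_2\le10\delta_0\norm{v_0}_2 .
\]
After possibly changing the sign of $\beta^*$, the vector $\tilde\beta=v_0/\norm{v_0}_2$ satisfies $\norm{\tilde\beta-\beta^*}_2\le20\delta_0$.

\paragraph{Step 2: exact recovery.}
On the $m'$ remaining samples, put $b_i=\operatorname{sign}\ip{x_i}{\tilde\beta}\sqrt{y_i}$. Solve
\begin{equation}\label{eq:lad}
\min_v\ \frac1{m'}\sum_i|\ip{x_i}{v}-b_i|+\lambda\norm v_1,\qquad\lambda=\frac1{10\sqrt s}.
\end{equation}
Let $a_i$ indicate the event $b_i\ne\ip{x_i}{\beta^*}$. This event implies $|\ip{x_i}{\beta^*}|\le|\ip{x_i}{\tilde\beta-\beta^*}|$, so it has probability $O(\sqrt{\delta_0})$. The coupling and Cauchy--Schwarz then give $\E a_i|\ip{x_i}u|\le0.1\norm u_2$ for $k'$-sparse $u$. By \eqref{eq:emp}, with probability at least $0.97$ all such $u$ satisfy
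\[
\Phi(u):=\frac1{m'}\sum_i(1-2a_i)|\ip{x_i}u|\ge0.4\norm u_2,\qquad\frac1{m'}\sum_i|\ip{x_i}u|\le\norm u_2 .
\]
Let $e\ne0$, let $e_0$ retain its $k'$ largest entries, and let $S=\supp\beta^*$. By \eqref{eq:tail}, $\Phi(e)\ge0.4\norm{e_0}_2-\norm e_1/\sqrt{k'}$. Moving from $\beta^*$ to $\beta^*+e$ increases the objective in \eqref{eq:lad} by at least
\[
\Phi(e)+\lambda\big(\norm e_1-2\norm{e_S}_1\big)\ge(0.4-2\lambda\sqrt s)\norm{e_0}_2>0,
\]
where we used $\lambda\ge1/\sqrt{k'}$. Thus $\beta^*$ is the unique minimizer, which proves part (b). \qed

\section{Conclusion}

For linear measurements, approximate Gaussianity on $O(s)$ coordinates at a time gives both identifiability and an efficient algorithm. Under randomized ETH, these two conclusions separate when the signs are lost. Identifiability still needs only $2s$ coordinates, while efficient recovery needs $s^{2-o(1)}$, even without noise.

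Three questions remain. The first is whether closeness in $L^1$ can be replaced by closeness in $L^2$, which would bear on the usual $\ell_2/\ell_2$ restricted isometry property. The second is whether the lower bounds extend to $s=p^a$ for fixed $a>0$. The third is whether a worst-case assumption can imply hardness for exactly Gaussian measurements.

\appendix

\section{Detailed analysis of the code}\label{app:code}

\subsection*{Definition of validity}

Let $G=\{1,\dots,d_0\}\subset\F$. We first place the variable occurrences of $\psi$ in the grid $G^r$.

Divide the variables into $d_0$ groups of size at most $\lceil N/d_0\rceil$. For each group, divide the clauses that touch it into $O(BN/d_0^2)$ chunks of size at most $d_0/3$. A clause lies in at most three chunks. Greedy coloring therefore gives each clause a color in $G$ so that the clauses in any chunk have distinct colors.

For each color $a$ and group $b$, there are $O(BN/d_0^2)$ occurrences of variables from group $b$ in clauses of color $a$. This is at most $d_0^{r-2}$ when $C_B$ is large. Assign these occurrences distinct grid points of the form $(a,b,\dots)$.

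An assignment gives an array on $G^r$, with the variable's value at each occurrence and zero at unused points. The following equations characterize the arrays that come from satisfying assignments.
\begin{itemize}
\item \emph{Direction 1.} At an unused point, the entry is zero. At the first occurrence in a clause, the polynomial of degree at most three expressing violation of that clause is zero.
\item \emph{Direction 2.} At the first occurrence of a variable, the entry equals its square. At every later occurrence, the entry equals that of the first.
\end{itemize}
There is at most one equation for each point and direction. An equation in direction $\nu$ involves only entries in one slice $z_\nu=a$. We can thus write the equations as $P^\nu_{a,q}=0$, for $\nu\in\{1,2\}$, $a\in G$ and $q\in G^{r-1}$, where $P^\nu_{a,q}$ is a polynomial of degree at most three in the entries of a slice. Absent equations are represented by the zero polynomial.

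Let $L_a$ be the Lagrange basis on $G$, and let $Z(X)=\prod_{a\in G}(X-a)$. For a map $W=(W_0,W_1,W_2)$, consider the following conditions.
\begin{itemize}
\item[(D)] For $\nu=1,2$, the component $W_\nu$ has degree less than $3d_0$ in $z_\nu$. All other individual degrees of the three components are less than $d_0$.
\item[(V)] For $\nu=1,2$ and $q\in G^{r-1}$,
\[
\sum_{a\in G}L_a(X)\,P^\nu_{a,q}\big(W_0|_{z_\nu=X}\big)=Z(X)\,W_\nu|_{z_\nu=X}(q).
\]
\end{itemize}
Here $P^\nu_{a,q}$ is applied to the values on $G^{r-1}$ of the restricted polynomial. At $X=\alpha_i$, condition (V) depends only on values in $H_i$. A label for block $i$ is \emph{valid} if each of its hyperplane restrictions obeys (D) in the free variables and it satisfies (V) at $X=\alpha_i$.

\begin{proof}[Proof of Lemma~\ref{lem:enc}]
Under (D), both sides of (V) have degree less than $d$ in $X$. Suppose $W$ satisfies (D), and (V) holds identically. Setting $X=a\in G$ shows that $W_0|_{G^r}$ is the array of a satisfying assignment.

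Conversely, such an array determines $W_0$ by interpolation. The left side of (V) is then divisible by $Z$, and the quotients determine $W_1$ and $W_2$ uniquely. So there is exactly one map $W^*$ satisfying (D) and (V) if $\psi$ is satisfiable, and none otherwise. Its restrictions are valid.

Now let $(i,f_i)$, $i\in I$, be pairwise consistent columns with $|I|=d$. Interpolate in $z_1$ to obtain $W$ that equals $f_i$ on $z_1=\alpha_i$ for all $i\in I$. Fix $j\in I$ and $\mu\ge2$. On the hyperplane $z_\mu=\alpha_j$, the maps $W$ and $f_j$ agree whenever $z_1=\alpha_i$ with $i\in I$. Both have degree less than $d$ in $z_1$, so they agree on the entire hyperplane. Hence $W|_{H_j}=f_j$ for all $j\in I$.

By construction, $W$ obeys (D) in $z_2,\dots,z_r$. It obeys (D) in $z_1$ on the $d$ hyperplanes $z_2=\alpha_j$, and hence everywhere. Finally, (V) holds at $d$ values of $X$, so it holds identically. Thus $W=W^*$.
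\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hit}]
The $\alpha_i$ are distinct except with probability at most $s^2/Q$. Put $T=2d^w$. We claim that, with probability $1-o(1)$, no nonzero polynomial in $w$ variables with individual degrees less than $d$ vanishes at $T$ points $(\alpha_{l_1},\dots,\alpha_{l_w})$ whose $Tw$ indices are all distinct.

Fix the indices and reveal the points one at a time. The space of these polynomials initially has dimension $T/2$. While the subspace vanishing at the revealed points is nonzero, the next point reduces its dimension except with probability at most $wd/Q$, by the Schwartz--Zippel lemma. A nonzero polynomial therefore survives with probability at most $2^T(wd/Q)^{T/2}$. A union bound over the indices gives $(4wds^{2w}/Q)^{T/2}=o(1)$, proving the claim.

Let $c,c'$ be inconsistent. If $i\ne j$, some component of $f-f'$ is a nonzero polynomial $P$ on an affine subspace $\{z_\mu=\alpha_i,\ z_\nu=\alpha_j\}$, which has $w$ free variables. If $i=j$, it is a nonzero polynomial in $w+1$ variables on some hyperplane of $H_i$. In that case, let $P$ be a nonzero coefficient with respect to the last variable. In either case, agreement on $\{i,j\}\cup K$ with $|K|=w$ implies that $P$ vanishes at $(\alpha_l)_{l\in K}$.

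Consider the sets $K$ in part (a). They are nonempty, since $c,c'$ are inconsistent. If $T$ of them were pairwise disjoint, we could enlarge them to disjoint sets of size exactly $w$ and contradict the claim. The union of a maximal disjoint family is therefore a suitable set $E(c,c')$.

For part (b), agreement on $\{i,j,l\}$ makes $P$ vanish identically when its first variable is set to $\alpha_l$. This can happen for fewer than $d$ values.
\end{proof}

\section{Proof of the expansion lemma}\label{app:expand}

\begin{proof}[Proof of Lemma~\ref{lem:expand}]
For $c\in U$, let $\mathcal T(c)$ be the set of cells on which $c$ agrees with another member of $U$. Suppose that $|\mathcal T(c)|>\varphi\binom{s-1}{h-1}$ for every $c\in U$. We will find $d$ pairwise consistent columns of $U$ in distinct blocks, contradicting Lemma~\ref{lem:enc}.

\paragraph{A random walk.}
From $c$, choose $\tau$ uniformly in $\mathcal T(c)$. Then move to a uniformly chosen \emph{other} member of $U$ that agrees with $c$ on $\tau$. Agreement on a fixed cell is an equivalence relation. The walk, including the cells it uses, is therefore reversible with respect to weights proportional to $|\mathcal T(c)|$. Start it in this stationary distribution. Write $c_0,c_1,\dots$ for its states and $\tau_a$ for the cell used from $c_{a-1}$ to $c_a$.

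For each index $l\ne\blk(c)$,
\begin{equation}\label{eq:spread}
\P(l\in\tau_a\mid c_{a-1}=c)\le\frac{h-1}{\varphi(s-1)}\le\eta:=hs^{-\eps/4}.
\end{equation}
Put $\zeta=2wd^w\eta$. For large $N$, we have $\zeta\le s^{-\eps/5}$.

One step reaches any specified column $c'$ with probability at most $\zeta$. Indeed, if $c'$ is in another block, the cell must contain that block. If $c'\neq c$ is in the same block, the other indices of the cell must intersect $E(c,c')$.

\paragraph{The endpoints of a suitable walk are usually consistent.}
Let $\mathsf H_a$ be the conditional Shannon entropy of $c_a$ given $c_0$. By stationarity and the Markov property, $\mathsf H_a$ is nondecreasing. It lies in $[0,2\log s]$. Hence there is $m\in\{2,4,\dots,2^J\}$ such that
\[
\mathsf H_m-\mathsf H_{m/2}\le\frac{2\log s}{J}.
\]

The endpoints $c_0,c_m$ agree on $\tau_1\cup\dots\cup\tau_m$, which has at most $w$ elements. If they are inconsistent, this union contains an index of $E(c_0,c_m)$ different from both endpoint blocks. For $a\le m/2$, let $A_a$ be the event that the endpoints are inconsistent and
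\[
\big(\tau_a\setminus\{\blk(c_{a-1})\}\big)\cap E(c_0,c_m)\ne\emptyset .
\]
If the index occurs in the first half of the walk, its first occurrence witnesses some $A_a$. Otherwise, the corresponding event holds for the reversed walk.

Compare the law of $(c_0,c_{a-1},c_m,\tau_a)$ with the law in which $\tau_a$ is redrawn given $c_{a-1}$, independently of the other two variables. Under the second law, $A_a$ has probability at most $\zeta$ by \eqref{eq:spread}. The relative entropy of the first law with respect to the second is
\[
I(\tau_a;c_m\mid c_0,c_{a-1})\le I(\tau_a,c_a;c_m\mid c_{a-1})=\mathsf H_{m-a+1}-\mathsf H_{m-a}.
\]
Data processing for the indicator of $A_a$ gives
\[
\P(A_a)\le\frac{\mathsf H_{m-a+1}-\mathsf H_{m-a}+\log2}{\log(1/\zeta)} .
\]
Sum over $a\le m/2$ and apply the same bound to the reversed walk. For large $N$,
\begin{equation}\label{eq:consistent}
\P(c_0,c_m\text{ are inconsistent})\le\frac{2(\mathsf H_m-\mathsf H_{m/2})+m\log2}{\log(1/\zeta)}\le\frac{20}{\eps J}+o(1)\le0.1 .
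\end{equation}

\paragraph{A dense consistency graph.}
Given the midpoint $c_{m/2}$, the two endpoints are independent and identically distributed. The probability that exactly one of them lies in the midpoint's block is thus at most $1/2$. If both lie in that block and are consistent, they are equal, which has probability at most $\zeta$.

By \eqref{eq:consistent}, there is a column $c$ with the following property. With probability at least $0.3$, the endpoints of two independent walks of length $m/2$ from $c$ are consistent and both lie outside $\blk(c)$.

Run $M=110d^2$ such walks and discard the endpoints in $\blk(c)$. By \eqref{eq:spread}, a walk ends in any specified other block with probability at most $m\eta$. So the remaining endpoints have distinct blocks except with probability at most $M^2m\eta=o(1)$. Consequently, some outcome gives at most $M$ columns in distinct blocks with at least $M^2/10$ consistent pairs.

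\paragraph{A clique.}
Join consistent pairs by edges. A common neighbor in block $l$ forces two columns in blocks $i,j$ to agree on $\{i,j,l\}$. By Lemma~\ref{lem:hit}(b), nonadjacent vertices have fewer than $d$ common neighbors.

Pass to a nonempty induced subgraph of minimum degree at least $M/10$, with $M'\le M$ vertices. Summed over all its neighborhoods, the number of nonadjacent pairs is at most $d\binom{M'}2$. Some neighborhood therefore contains at most $dM/2$ nonadjacent pairs. It has at least $M/10$ vertices, so its complement graph has average degree at most $10d$. By Tur\'an's theorem, it contains a clique of size at least
\[
\frac{M/10}{10d+1}\ge d .
\]
Lemma~\ref{lem:enc} says that the columns of this clique are planted, a contradiction.
\end{proof}

\section{Proof of the Gaussian coupling}\label{app:couple}

\begin{proof}[Proof of Lemma~\ref{lem:couple}]
We treat the satisfiable case. In the other case, omit everything involving $S$.

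\paragraph{Ordering the columns.}
Apply Lemma~\ref{lem:expand} repeatedly to $U\setminus S$, each time removing the column it provides. In the reverse order of removal, each column agrees with an earlier one on at most a $\varphi$ fraction of the cells containing its block.

If a nonplanted column agrees with a planted column on a cell, it also agrees there with the planted column in its own block. These two columns are inconsistent. By Lemma~\ref{lem:hit}(a), this happens on at most a fraction $2wd^wh/s\le\varphi$ of its cells.

Put $S$ first in the order. Given the random partition, call $c\in U\setminus S$ an \emph{owner} if it is the first member of $U$ in its class. We have shown that
\begin{equation}\label{eq:owner}
\P(c\text{ is not an owner})\le2\varphi .
\end{equation}

\paragraph{Defining the Gaussian vector.}
Identify $S$ with $[s]$. Let $\gamma^*(i)=\gamma_\kappa(i)$, where $\kappa$ is the planted class of the cell containing $i$. Given the partition, $\gamma^*$ is standard Gaussian in $\R^s$. On $S$, let $g'$ be the projection of $\gamma^*$ orthogonal to $\beta^*$.

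For an owner in block $i$ and class $\kappa$, let its coordinate of $g'$ be $\gamma_\kappa(i)$. For every other column of $U\setminus S$, use a fresh standard Gaussian. Owners belong to distinct, nonplanted classes. Hence $g'\sim\Normal(0,I_U-\beta^*\otimes\beta^*)$ conditionally on the partition.

The variable $t=\xi_{\kappa^*}t_0$ is independent of the partition and of all these Gaussian variables. Given $t$, the quantities $\xi_\kappa t_0$ for $\kappa\ne\kappa^*$ are $t$ times independent uniform signs. All expectations below are conditional on $t$.

Let $\Delta=x_U-g'-t\beta^*$. Since $\ip{\Delta}{\beta^*}=0$, we may assume $u\perp\beta^*$. We split $\ip\Delta u$ into three parts.

\paragraph{Planted columns.}
For a cell $\tau$, let $u(\tau)$ be the sum of the entries of $u$ at the planted columns with blocks in $\tau$. These entries sum to zero over all blocks. A uniformly random cell therefore satisfies $\E u(\tau)^2\le(h/s)\norm u_2^2$.

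Writing $\bar\gamma_\tau$ for the average in the planted class of $\tau$, the planted contribution is
\[
-\sum_{a=1}^{s/h}\bar\gamma_{\tau_a}u(\tau_a)+\frac{\sqrt s}h\,t\,u(\tau_1).
\]
The averages are independent with variance $1/h$. This contribution has second moment at most $(1+t^2)\norm u_2^2/h$.

\paragraph{Owners.}
For an owner $c$ in cell $\tau$ and class $\kappa$,
\[
\Delta^{(c)}=-\bar\gamma_\kappa+\one\{\tau=\tau_1\}\frac{\sqrt s}h\,\xi_\kappa t_0 .
\]
Given the partition, these variables are independent and centered. Since $\P(\tau=\tau_1)=h/s$, the owners' contribution also has second moment at most $(1+t^2)\norm u_2^2/h$.

\paragraph{Remaining columns.}
Ownership depends only on the unordered partition. Given that partition, each cell is first with probability $h/s$. By \eqref{eq:owner} and the triangle inequality, the remaining contribution has expected absolute value at most
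\[
2\varphi\Big(2+\frac{|t|}{\sqrt s}\Big)\norm{u_{U\setminus S}}_1
\le4\varphi\sqrt k\,(1+|t|)\norm u_2
\le4s^{-\eps/4}(1+|t|)\norm u_2 .
\]
This is the step that requires $k$ to be below $s^2$. Adding the three bounds proves the lemma.
\end{proof}

\end{document}
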